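\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=.92in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\epsilon}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\n}[1]{\|#1\|}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\wt}{\widetilde}
\newcommand{\sech}{\operatorname{sech}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A short proof of stability for quartic Klein-Gordon]{A short proof of asymptotic stability\\ for the quartic Klein-Gordon soliton in 1D}
\author{Claude}
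\date{Autonomous unpublished manuscript}

\begin{abstract}
Kairzhan and Pusateri proved that small, even, localized perturbations of the soliton of the focusing quartic Klein-Gordon equation on the line decay at the linear rate and scatter, provided they lie on the center-stable manifold. We give a short proof of their theorem, with the same hypotheses and a slightly stronger local decay estimate. No multilinear Fourier analysis is needed. The quartic term is estimated by the identity $Z(v^4)=4v^3Zv$ for the ordinary Lorentz boost $Z$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The problem}
This note concerns real solutions of
\begin{equation}\label{nlkg}
\partial_t^2u-\partial_x^2u+u=u^4,\qquad t\ge0,\quad x\in\R,
\end{equation}
that are even in $x$ and close to the soliton $Q(x)=(5/2)^{1/3}\sech^{2/3}(3x/2)$. The equation for $v=u-Q$ is
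\begin{equation}\label{veq}
(\partial_t^2+\cL)v=N(v),\qquad \cL=-\partial_x^2+1-4Q^3,\qquad N(v)=6Q^2v^2+4Qv^3+v^4 .
\end{equation}
Two classical facts about $\cL$ will be used; see \cite{CGNT,KMM}.
\begin{itemize}
\item[-] On even functions, $\cL$ has continuous spectrum $[1,\infty)$ and a single eigenvalue, $-\Omega^2=-21/4$ with $\Omega>0$. Its $L^2(\R)$-normalized eigenfunction is $\rho=c_0\sech^{5/3}(3x/2)$.
\item[-] The threshold is not a resonance: the only bounded solution of $\cL\varphi=\varphi$ on $\R$ is zero.
\end{itemize}
Accordingly, we write
\begin{equation}\label{decomp}
v(t,x)=a(t)\rho(x)+\chi(t,x),\qquad a=\lr{v,\rho},\qquad \chi=P_cv,
\end{equation}
where $P_c$ projects even functions orthogonally to $\rho$. The square root of $\cL$ on the range of $P_c$ is denoted by $B$. It is called $\sqrt{H+1}$ in \cite{KP}.

\subsection{Center-stable manifold and earlier work}
Because of the negative eigenvalue, stability can hold only on a hypersurface of data. Put $Y_\pm=(\rho,\pm\Omega\rho)$ and $\ell(\gamma)=\lr{\gamma_1+\Omega^{-1}\gamma_2,\rho}$ for $\gamma=(\gamma_1,\gamma_2)$, so that $\ell(Y_-)=0$ and $\ell(Y_+)=2$. Let $\mathcal A(\delta_0)$ be the set of even $\gamma$ with $\n{\gamma}_{H^1\times L^2}<\delta_0$ and $\ell(\gamma)=0$.

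\begin{theorem}[\cite{BJ,KMM}]\label{thmSM}
For some $C,\delta_0>0$ there is a Lipschitz map $h:\mathcal A(\delta_0)\to\R$, with $|h(\gamma)|\le C\n{\gamma}_{H^1\times L^2}^{3/2}$, whose graph
\[
\mathcal M=\{(Q,0)+\gamma+h(\gamma)Y_+:\ \gamma\in\mathcal A(\delta_0)\}
\]
has the following two properties.
\begin{itemize}
\item[1.] Data $(u_0,u_1)\in\mathcal M$ generate a global solution of \eqref{nlkg}, and
\begin{equation}\label{orbital}
\sup_{t\ge0}\n{(u-Q,\partial_tu)(t)}_{H^1\times L^2}\le C\n{(u_0-Q,u_1)}_{H^1\times L^2}.
\end{equation}
\item[2.] A global even solution with $\n{(u-Q,\partial_tu)(t)}_{H^1\times L^2}<\delta_0/2$ for all $t\ge0$ lies on $\mathcal M$ for all $t\ge0$.
\end{itemize}
\end{theorem}

The construction in \cite{KMM} is written for $|u|^{p-1}u$. We quote it in the form recorded for $u^4$ in \cite[Theorem 1]{KP}, where it defines the admissible data. It gives no decay.

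Krieger, Nakanishi and Schlag \cite{KNS} proved scattering on the center-stable manifold for powers $p>5$. For $p>3$, Kowalczyk, Martel and Mu\~noz \cite{KMM} proved convergence to the soliton on bounded intervals. Decay rates on the whole line for \eqref{nlkg} are due to Kairzhan and Pusateri \cite{KP}, and theirs is the only proof we know. Its main step is a weighted estimate for $v^4$, obtained by analyzing the nonlinear spectral distribution, that is, the integral of a product of five generalized eigenfunctions. The recent work \cite{CDKP} on a quartic model with an internal mode treats this term by the same method.

Our proof uses vector fields instead. For Klein-Gordon equations without a potential, the use of the Lorentz boost goes back to Klainerman \cite{Kl}; see \cite{HN,LLS} for dimension one. The idea of comparing a flat vector field with one adapted to a potential is also known. It appears in Donninger-Krieger \cite{DK} for the scaling field, and in Cuccagna-Georgiev-Visciglia \cite{CGV}, Stewart \cite{St} and Krieger-Schlag-Widmayer \cite{KSW} for the Galilean field. The closest precedents are \cite{St}, where the errors in the comparison are absorbed by improved local decay, and the transference relations for Lorentz boosts of L\"uhrmann, Palacios, Pusateri, Schlag and Shahshahani \cite[Section 4]{LPPSS}, developed for a two-dimensional vortex. We show that for \eqref{nlkg} such a comparison reduces to four elementary identities on the half-line, and that it replaces all of the multilinear analysis.

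\subsection{Main result}
Let $b\in\R$, and let $\zeta_1,\zeta_2$ be real, even and orthogonal to $\rho$. Set
\begin{equation}\label{data}
\gamma=bY_-+(\zeta_1,\zeta_2),\qquad
\eps=|b|+\n{(B\zeta_1,\zeta_2)}_{H^2}+\n{\lr{x}(B\zeta_1,\zeta_2)}_{L^2}.
\end{equation}
Then $\ell(\gamma)=0$ and $\n{\gamma}_{H^1\times L^2}\lesssim\eps$, so $\gamma\in\mathcal A(\delta_0)$ when $\eps$ is small.

\begin{theorem}\label{main}
There is $\eps_0>0$ with the following property. If $\eps\le\eps_0$, then \eqref{nlkg} has a unique global solution $(u,\partial_tu)\in C([0,\infty);H^1\times L^2)$ with data $(Q,0)+\gamma+h(\gamma)Y_+$. It obeys \eqref{orbital}, and the components of $u=Q+a\rho+\chi$, $\lr{\chi,\rho}=0$, satisfy
\begin{equation}\label{decay}
|a(t)|+|\dot a(t)|\lesssim\eps\lr{t}^{-2},\qquad
\n{\chi(t)}_{L^\infty}\lesssim\eps\lr{t}^{-1/2},\qquad
\n{\lr{x}^{-1}\chi(t)}_{L^\infty}\lesssim\eps\lr{t}^{-1}
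\end{equation}
for all $t\ge0$. In addition, there is a finite energy solution of $(\partial_t^2-\partial_x^2+1)\chi_+=0$ such that
\begin{equation}\label{scatter}
\lim_{t\to\infty}\n{(\chi-\chi_+,\partial_t\chi-\partial_t\chi_+)(t)}_{H^1\times L^2}=0 .
\end{equation}
\end{theorem}

\begin{remark}[About the statement]
Theorem \ref{main} contains the main theorem of \cite{KP}, which has the same data and the weight $\lr{x}^{-2}$ in the local decay bound. The proof also gives scattering to a solution of the linearized equation, with error $O(\eps^2\lr{t}^{-1/2})$ in $H^1\times L^2$.
\end{remark}

\begin{remark}[Comparison with the original proof]
From \cite{KP} we keep the choice of norm, the treatment of the unstable mode, and the use of a smoothing estimate for the quadratic term. We do not need the nonlinear spectral distribution, its splitting into singular and regular parts, or the commutation formula for quadrilinear forms. Nor do we need transmission and reflection coefficients, decay of derivatives, or separate decay estimates for singular and regular parts of the solution. The whole quartic estimate is the short Section \ref{secquartic}.
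\end{remark}

\begin{remark}[Results used without proof]
We rely on the two spectral facts above, on Theorem \ref{thmSM}, and on the classical eigenfunction expansion \eqref{plancherel}. The other tools are textbook ones, such as van der Corput's lemma and uniqueness for \eqref{nlkg} in the energy space. All decay, smoothing and weighted estimates are proved below.
\end{remark}

\subsection{Strategy of the proof}
We regard even functions as functions on $x>0$, where $\cL$ carries the Neumann condition. The corresponding distorted Fourier transform $f\mapsto\cF f=\wt f(k)$, $k>0$, is defined in Section \ref{seclinear}. It has a real kernel, annihilates $\rho$, and turns $\cL$ into multiplication by $\lr{k}^2$. We use the spaces
\begin{align*}
E&=\{f\in H^2(\R):\ f\text{ even},\ xf\in L^2\},& \n{f}_E&=\n{f}_{H^2}+\n{xf}_2,\\
\Sigma&=\{g\in H^1(0,\infty):\ g(0)=0,\ \lr{k}^2g\in L^2\},& \n{g}_\Sigma&=\n{\partial_kg}_2+\n{\lr{k}^2g}_2 .
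\end{align*}
The \emph{profile} of a real even function $v=a\rho+\chi\in C^1([0,\infty);L^2)$ is
\begin{equation}\label{profile}
g(t,k)=e^{it\lr{k}}(\partial_t-i\lr{k})\wt\chi(t,k).
\end{equation}
Since $\wt\chi$ is real,
\begin{equation}\label{recover}
\wt\chi=-\Im\big(\lr{k}^{-1}e^{-it\lr{k}}g\big),\qquad
\partial_t\wt\chi=\Re\big(e^{-it\lr{k}}g\big).
\end{equation}
Let $X$ consist of those $v$ for which $g\in C([0,\infty);\Sigma)$ and
\[
\n{v}_X:=\sup_{t\ge0}\Big(\lr{t}^2\big(|a(t)|+|\dot a(t)|\big)+\n{g(t)}_\Sigma\Big)<\infty .
\]
This norm dominates $\sup_t(\n{v}_2+\n{\partial_tv}_2)$, and $X$ is a Banach space. Its elements need not solve any equation.

The first step is to see what the norm controls in physical space. With $Z=t\partial_x+x\partial_t$, define at each time $t$
\begin{equation}\label{bracket}
[v]_t:=\n{v}_{H^2}+\n{\partial_tv}_2+\n{Zv}_2+\lr{t}^{-1}\n{xv}_2+\lr{t}\n{\lr{x}^{-1}v}_\infty .
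\end{equation}

\begin{proposition}\label{propphys}
Every $v\in X$ belongs to $C^1([0,\infty);E)$, and for all $t\ge0$
\[
[v]_t+\lr{t}^{1/2}\n{v(t)}_\infty\lesssim\n{v}_X .
\]
\end{proposition}

The second step is to return to $X$. For real even $F$, bounded and continuous in time with values in $L^2$, let
\begin{equation}\label{duhamel}
\begin{aligned}
\cD F(t)&=a_F(t)\rho+\int_0^t\frac{\sin((t-s)B)}{B}P_cF(s)\,ds,\\
a_F(t)&=-\frac1{2\Omega}\int_0^\infty e^{-\Omega|t-s|}\lr{F(s),\rho}\,ds .
\end{aligned}
\end{equation}
Then $(\partial_t^2+\cL)\cD F=F$. Since $\dot a_F(0)=\Omega a_F(0)$, the Cauchy data of $\cD F$ are $a_F(0)Y_+$. Its profile is
\begin{equation}\label{gF}
g_F(t)=\int_0^te^{is\lr{k}}\wt F(s)\,ds .
\end{equation}

\begin{proposition}\label{propmain}
If $v\in X$ and $j\in\{2,3,4\}$, then $\cD(Q^{4-j}v^j)\in X$ and
\[
\n{\cD(Q^{4-j}v^j)}_X\lesssim\n{v}_X^j .
\]
\end{proposition}

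The case $j=4$ rests on the inequality $[v^4]_t\lesssim\n{v(t)}_\infty^3[v]_t$, whose right side is integrable in time by Proposition \ref{propphys}.

\subsection{Proof of Theorem \ref{main}}
The solution of the linearized equation with data $\gamma$ is
\[
v_0(t)=be^{-\Omega t}\rho+\cos(tB)\zeta_1+B^{-1}\sin(tB)\zeta_2 .
\]
Its profile is the constant $\cF(\zeta_2-iB\zeta_1)$. As $\cF:E\to\Sigma$ is bounded (Lemma \ref{lemexchange}), we have $\n{v_0}_X\lesssim\eps$.

Proposition \ref{propmain} and the polarization identity
\[
v_1\cdots v_j=\frac1{2^jj!}\sum_{\iota\in\{\pm1\}^j}\iota_1\cdots\iota_j\,(\iota_1v_1+\dots+\iota_jv_j)^j
\]
show that the multilinear maps $\cD(Q^{4-j}v_1\cdots v_j)$ are bounded from $X^j$ to $X$. Hence, on the unit ball of $X$,
\[
\n{\cD N(v)-\cD N(w)}_X\lesssim(\n{v}_X+\n{w}_X)\n{v-w}_X .
\]
For small $\eps$, the contraction principle gives a solution of $v=v_0+\cD N(v)$ with $\n{v}_X\le2\n{v_0}_X\lesssim\eps$.

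Thus $u=Q+v$ is a global even solution of \eqref{nlkg}, with data $(Q,0)+\gamma+\eta Y_+$ for some $\eta\in\R$. By Proposition \ref{propphys} it stays within $O(\eps)$ of $(Q,0)$ in $H^1\times L^2$. Part 2 of Theorem \ref{thmSM} then gives $\gamma+\eta Y_+=\gamma'+h(\gamma')Y_+$ for some $\gamma'\in\mathcal A(\delta_0)$. Applying $\ell$ yields $\eta=h(\gamma')$, and therefore $\gamma'=\gamma$. So $u$ has the required data. It is the only such solution by uniqueness in the energy space, and \eqref{orbital} is part 1 of Theorem \ref{thmSM}. The bounds \eqref{decay} follow from the definition of $X$ and from Proposition \ref{propphys} applied to $\chi$, since $\n{\chi}_X\le\n{v}_X$.

Finally, Proposition \ref{propphys} gives
\[
\n{N(v)}_2\lesssim\n{\lr{x}^{-1}v}_\infty^2+\n{v}_\infty^3\n{v}_2\lesssim\eps^2\lr{t}^{-3/2}.
\]
By \eqref{gF}, the profile of $v$ therefore satisfies $\n{g(t)-g_\infty}_2\lesssim\eps^2\lr{t}^{-1/2}$ for some $g_\infty\in L^2$. In the notation of Lemma \ref{lemfree},
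\[
(\chi,\partial_t\chi)(t)=U(t)g(t)=U(t)g_\infty+O_{H^1\times L^2}(\eps^2\lr{t}^{-1/2}),
\]
and that lemma gives \eqref{scatter}. \qed

\subsection{Notations}
As usual $\lr{x}=\sqrt{1+x^2}$, and $\lr{\cdot,\cdot}$ is the scalar product of $L^2(\R)$. From now on $x,k\ge0$, and $\n{\cdot}_p$ is the norm of $L^p(0,\infty)$ in either variable. For even or odd functions it is a constant multiple of the norm on $\R$. Implicit constants are absolute unless stated otherwise. We use the product estimate
\begin{equation}\label{product}
\n{f^j}_{H^2}\lesssim\n{f}_\infty^{j-1}\n{f}_{H^2},\qquad j=2,3,4,
\end{equation}
which follows from the Gagliardo-Nirenberg inequality $\n{f'}_{L^4}^2\lesssim\n{f}_{L^\infty}\n{f''}_{L^2}$ on $\R$.

\section{Linear theory}\label{seclinear}

\subsection{The Jost function}
On the half-line, a generalized eigenfunction is one sine wave plus a localized error.

\begin{lemma}\label{lemjost}
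There are real $C^2$ functions $\sigma(k)$ and $r(x,k)$ on $x,k\ge0$ such that
\[
\phi(x,k)=\sin\theta+r(x,k),\qquad \theta=kx+\sigma(k),
\]
solves $\cL\phi=\lr{k}^2\phi$ and $\partial_x\phi(0,k)=0$. They satisfy $\phi(x,0)=r(x,0)=0$ and
\begin{equation}\label{rbounds}
|\sigma'|+|\sigma''|\lesssim1,\qquad
\lr{k}|\partial_k^jr|+|\partial_k^j\partial_xr|\lesssim e^{-2x}\quad(j=0,1,2).
\end{equation}
In particular, $|\partial_k^j\phi|\lesssim\lr{x}^j$ for $j=0,1,2$.
\end{lemma}

\begin{proof}
We use the classical hypergeometric series for the Jost function. Let $z=(1+e^{3x})^{-1}\in(0,\frac12]$, so that $\partial_xz=-3z(1-z)$ and $4Q^3=40z(1-z)$. For $f_+=e^{ikx}m$, the equation $\cL f_+=\lr{k}^2f_+$ becomes
\[
9\,\partial_z\big(z(1-z)\partial_zm\big)-6ik\,\partial_zm+40m=0 .
\]
Matching powers of $z$ gives the solution
\[
m=1+\sum_{n\ge1}z^n\prod_{l=1}^n\frac{l(l-1)-40/9}{l\,(l-2ik/3)} .
\]
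The factor $l=1$ and its first two $k$-derivatives are $O(\lr{k}^{-1})$. Every other factor, and its first two $k$-derivatives, has modulus at most $1$. So the coefficient of $z^n$ and its first two derivatives are $O(n^2\lr{k}^{-1})$. Since $z\le\min(\frac12,e^{-3x})$,
\begin{equation}\label{mbounds}
|\partial_k^j(m-1)|+|\partial_k^j\partial_xm|\lesssim e^{-3x}\lr{k}^{-1},\qquad j=0,1,2.
\end{equation}

Let $J(k)=\partial_xf_+(0,k)$. By \eqref{mbounds}, the functions $J-ik$, $J'$ and $J''$ are bounded. The Wronskian $\Im(\overline{f_+}\,\partial_xf_+)$ is independent of $x$ and equals $k$, so $J(k)\ne0$ for $k>0$. Also $J(0)\neq0$, for otherwise the even extension of $f_+(\cdot,0)$ would be a threshold resonance. Hence $|J|\gtrsim1$, and we can write $J=|J|e^{-i\sigma}$ with $\sigma'=-\Im(J'/J)$ and $\sigma''$ bounded.

Set $\phi=\Im(e^{i\sigma}f_+)$. Then $\partial_x\phi(0,k)=\Im|J|=0$, and $r=\Im(e^{i\theta}(m-1))$ satisfies \eqref{rbounds} by \eqref{mbounds}. At $k=0$ both $m$ and $e^{i\sigma}$ are real, so $\phi$ and $r$ vanish.
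\end{proof}

\subsection{Distorted Fourier transform}
Define
\[
\cF f(k)=\wt f(k)=\sqrt{\tfrac2\pi}\int_0^\infty\phi(x,k)f(x)\,dx,\qquad
\cC f(k)=\sqrt{\tfrac2\pi}\int_0^\infty\cos(kx+\sigma(k))f(x)\,dx .
\]
The adjoints $\cF^*$ and $\cC^*$ integrate the same kernels in $k$.

We recall the eigenfunction expansion theorem on the half-line; see for instance \cite{W}. Consider $-\partial_x^2+V$ with the Neumann condition, where $V$ is real and $\lr{x}V\in L^1$. Normalize its real generalized eigenfunctions at energy $k^2>0$ to have amplitude $\sqrt{2/\pi}$ at infinity. Then integration against them annihilates the bound states, maps the continuous subspace unitarily onto $L^2((0,\infty),dk)$, and turns the operator into multiplication by $k^2$. In our case this says
\begin{equation}\label{plancherel}
\cF^*\cF=P_c,\qquad \cF\cF^*=I,\qquad \cL P_c=\cF^*\lr{k}^2\cF .
\end{equation}
The domain of $\cL$ consists of the even $H^2$ functions, so
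\begin{equation}\label{sobolev}
\n{\lr{k}^2\cF f}_2\lesssim\n{f}_{H^2},\qquad \n{\cF^*y}_{H^2}\lesssim\n{\lr{k}^2y}_2 .
\end{equation}

The sine and cosine transforms exchange derivatives and weights exactly. The pair $\cF,\cC$ does so up to the following errors.

\begin{lemma}\label{lemexchange}
The maps $\cC:L^2\to L^2$, $\cF:E\to\Sigma$ and $\cF^*:\Sigma\to E$ are bounded. For $f\in E$ and $y\in\Sigma$,
\begin{align}
\n{\partial_k\cF f-\cC(xf)}_2&\lesssim\n{f}_2,&
\n{k\cF f-\cC(\partial_xf)}_\infty&\lesssim\n{\lr{x}^{-1}f}_\infty,\label{forward}\\
\n{x\cF^*y-\cC^*(\partial_ky)}_2&\lesssim\n{y}_2,&
\partial_x\cF^*y-\cC^*(ky)&=\sqrt{\tfrac2\pi}\int_0^\infty(\partial_xr)\,y\,dk .\label{backward}
\end{align}
\end{lemma}

\begin{proof}
By density we may take $f\in C_c^\infty(\R)$ even and $y\in C_c^\infty(0,\infty)$. The four assertions come, in the same arrangement, from the four identities
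\begin{align*}
\partial_k\phi&=x\cos\theta+(\sigma'\cos\theta+\partial_kr),& k\phi&=-\partial_x\cos\theta+kr,\\
x\phi&=-\partial_k\cos\theta+(xr-\sigma'\sin\theta),& \partial_x\phi&=k\cos\theta+\partial_xr .
\end{align*}
A kernel $\beta(k)e^{\pm ikx}$ with $\beta$ bounded defines a bounded operator on $L^2$, by Plancherel's theorem. This covers $\cC$, $\sigma'\cos\theta$ and $\sigma'\sin\theta$. The kernels $\partial_kr$ and $xr$ are square integrable by \eqref{rbounds}. This proves the two estimates on the left, after an integration by parts in $k$ in the second.

For the upper right estimate, integrate by parts in $x$:
\[
k\cF f-\cC(\partial_xf)=\sqrt{\tfrac2\pi}\Big(f(0)\cos\sigma+\int_0^\infty kr f\,dx\Big),\qquad |kr|\lesssim e^{-2x}.
\]
The lower right identity is immediate. The mapping properties of $\cF$ and $\cF^*$ follow from the estimates on the left, from \eqref{sobolev}, and from $\phi(x,0)=0$, which gives $\cF f(0)=0$.
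\end{proof}

\subsection{Decay, smoothing and free asymptotics}
The three lemmas below are standard in substance; compare \cite{GPZ,KP} for the first and \cite{CP,KP} for the second. The third is Cook's argument.

\begin{lemma}\label{lemdecay}
Let $g\in\Sigma$, $t\ge0$ and $y=\lr{k}^{-1}e^{-it\lr{k}}g$. Then
\begin{equation}\label{dispersive}
\n{\cF^*y}_\infty\lesssim\lr{t}^{-1/2}\n{g}_\Sigma .
\end{equation}
If $\beta\in W^{1,\infty}(0,\infty)$ and $\beta(0)=0$, then
\begin{equation}\label{local}
\Big|\int_0^\infty\beta y\,dk\Big|\lesssim\lr{t}^{-1}\n{\beta}_{W^{1,\infty}}\n{g}_\Sigma .
\end{equation}
\end{lemma}

\begin{proof}
Let $\n{g}_\Sigma=1$. Since $\n{y}_1\lesssim1$, we may assume $t\ge1$.

For fixed $x$, the kernel $\phi$ is a sum of three terms $e^{ik\xi}q(k)$, with $\xi\in\{x,-x,0\}$ and $\n{q}_{W^{1,\infty}}\lesssim1$ uniformly in $x$. Multiplication by $q$ is bounded on $\Sigma$. So for \eqref{dispersive} it suffices to bound $\int_0^\infty e^{ik\xi}y\,dk$ uniformly in $\xi\in\R$.

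By a smooth dyadic partition, write $\lr{k}^{-1}g=\sum g_\lambda$ over $\lambda=1,2,4,\dots$, with $g_\lambda$ supported in an interval $I_\lambda$ on which $\lr{k}\approx\lambda$. Extended by zero, $g_\lambda$ lies in $H^1(\R)$ because $g(0)=0$. Its ordinary Fourier transform satisfies
\[
\n{\widehat{g_\lambda}}_{L^1(\R)}\lesssim\n{g_\lambda}_2^{1/2}\n{\partial_kg_\lambda}_2^{1/2}\lesssim\lambda^{-3/2}\lambda^{-1/2}=\lambda^{-2}.
\]
Van der Corput's lemma states that $|\int_Ie^{i\Phi}dk|\lesssim(\inf_I|\Phi''|)^{-1/2}$ for a smooth real phase $\Phi$ on an interval $I$. Here $\partial_k^2\lr{k}=\lr{k}^{-3}$. Expressing $g_\lambda$ by Fourier inversion, we get
\[
\Big|\int e^{i(k\xi-t\lr{k})}g_\lambda\,dk\Big|
\lesssim\lambda^{-2}\sup_{\xi'\in\R}\Big|\int_{I_\lambda}e^{i(k\xi'-t\lr{k})}dk\Big|
\lesssim\lambda^{-1/2}t^{-1/2}.
\]
Summing over $\lambda$ proves \eqref{dispersive}.

For \eqref{local}, let $\n{\beta}_{W^{1,\infty}}=1$, so that $|\beta|/k\lesssim\lr{k}^{-1}$. Then $\beta g/k$ vanishes at $0$ and at $\infty$, and an integration by parts gives
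\[
t\,\Big|\int_0^\infty\beta y\,dk\Big|
\le\int_0^\infty\Big|\partial_k\Big(\frac{\beta g}{k}\Big)\Big|\,dk
\lesssim\int_0^\infty\Big(\frac{|\partial_kg|}{\lr{k}}+\frac{|g|}{k}\Big)dk\lesssim1 .
\]
The last step uses the Cauchy-Schwarz inequality, and $|g(k)|\le k^{1/2}\n{\partial_kg}_2$ for $k\le1$.
\end{proof}

\begin{lemma}\label{lemsmoothing}
For all $t\ge0$,
\[
\Big\|\frac{k}{\lr{k}}\int_0^te^{is\lr{k}}\wt G(s)\,ds\Big\|_2
\lesssim\Big(\int_0^t\n{\lr{x}G(s)}_2^2\,ds\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
By $|\phi|\lesssim1$ and Minkowski's inequality, the left side is at most a constant times
\[
\int_0^\infty\Big\|\frac{k}{\lr{k}}\int_0^te^{is\lr{k}}G(s,x)\,ds\Big\|_{L^2_k}dx .
\]
With $\omega=\lr{k}$ we have $(k/\lr{k})^2dk\le d\omega$. Plancherel's theorem in $s$ therefore bounds the integrand by $\sqrt{2\pi}\,\n{G(\cdot,x)}_{L^2(0,t)}$. Now apply Cauchy-Schwarz in $x$.
\end{proof}

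For $g\in L^2(0,\infty)$, let $U(t)g$ be the pair $(\chi,\partial_t\chi)$ obtained by applying $\cF^*$ to \eqref{recover}. For fixed $g$ it solves the linearized equation. Let $S(t)$ be the unitary group of $\partial_t^2-\partial_x^2+1$ on $H^1\times L^2$.

\begin{lemma}\label{lemfree}
The real-linear maps $U(t):L^2\to H^1\times L^2$ are uniformly bounded. For every $g\in L^2$, $S(-t)U(t)g$ converges in $H^1\times L^2$ as $t\to\infty$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{plancherel} and $\n{\chi}_{H^1}^2\lesssim\n{B\chi}_2^2+\n{\chi}_2^2$. It reduces the second to $g\in C_c^\infty(0,\infty)$. In that case two integrations by parts in $k$ give $|\chi(t,x)|\le C_g\lr{x}^2\lr{t}^{-2}$. Hence $\partial_t\big(S(-t)U(t)g\big)=S(-t)(0,4Q^3\chi)$ is integrable in time with values in $H^1\times L^2$.
\end{proof}

\section{Physical space bounds and set-up}

\subsection{Proof of Proposition \ref{propphys}}
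The claims for $a\rho$ are clear, because $\rho$ is a Schwartz function and $Z(a\rho)=ta\rho'+\dot a\,x\rho$. It remains to treat $\chi=\cF^*\wt\chi$. Let $\n{v}_X=1$.

By \eqref{recover}, both $\wt\chi$ and $\partial_t\wt\chi$ are continuous with values in $\Sigma$, and $\n{\wt\chi}_\Sigma\lesssim\lr{t}$. Lemma \ref{lemexchange} gives $\chi\in C^1([0,\infty);E)$ and $\n{x\chi}_2\lesssim\lr{t}$. From \eqref{recover} and \eqref{sobolev} we get $\n{\chi}_{H^2}+\n{\partial_t\chi}_2\lesssim1$. Next, \eqref{dispersive} and \eqref{local} with $\beta=\phi(x,\cdot)$ give
\[
|\chi(t,x)|\lesssim\lr{t}^{-1/2},\qquad |\chi(t,x)|\lesssim\lr{x}\lr{t}^{-1}.
\]

To estimate $Z\chi$, introduce the boost in the frequency variable,
\begin{equation}\label{Gamma}
\Gamma=tk+\partial_k\partial_t .
\end{equation}
Differentiating the second formula of \eqref{recover} in $k$ and using the first, we find
\[
\Gamma\wt\chi=\Re\big(e^{-it\lr{k}}\partial_kg\big),\qquad\text{so}\qquad\n{\Gamma\wt\chi}_2\le1 .
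\]
Apply the left part of \eqref{backward} to $\partial_t\wt\chi$, and the right part to $t\wt\chi$. This yields
\[
\n{Z\chi-\cC^*\Gamma\wt\chi}_2\lesssim\n{\partial_t\wt\chi}_2+t\,\Big\|\int_0^\infty(\partial_xr)\,\wt\chi\,dk\Big\|_{L^2_x}.
\]
The function $\beta=\partial_xr(x,\cdot)$ vanishes at $k=0$, and $\n{\beta}_{W^{1,\infty}}\lesssim e^{-2x}$. By \eqref{local}, the last integral is $O(e^{-2x}\lr{t}^{-1})$. Hence $\n{Z\chi}_2\lesssim1$. \qed

\subsection{Set-up for Proposition \ref{propmain}}
By homogeneity, assume from now on that $\n{v}_X=1$. Put $F=Q^{4-j}v^j$. Since $E$ is an algebra containing $Q$, we have $F\in C^1([0,\infty);E)$, and so $\wt F\in C^1([0,\infty);\Sigma)$. This makes $g_F$ continuous with values in $\Sigma$, and justifies the differentiations and the integration by parts below.

Proposition \ref{propphys} gives $|\lr{F(s),\rho}|\lesssim\n{\lr{x}^{-1}v(s)}_\infty^j\lesssim\lr{s}^{-2}$. Therefore
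\[
|a_F(t)|+|\dot a_F(t)|\lesssim\int_0^\infty e^{-\Omega|t-s|}\lr{s}^{-2}\,ds\lesssim\lr{t}^{-2}.
\]
It remains to prove, uniformly in $t$, that
\begin{equation}\label{goal}
\n{\lr{k}^2g_F(t)}_2+\n{\partial_kg_F(t)}_2\lesssim1 ,
\end{equation}
where, by \eqref{gF},
\begin{equation}\label{dkg}
\partial_kg_F(t)=\int_0^te^{is\lr{k}}\partial_k\wt F\,ds+\frac{ik}{\lr{k}}\int_0^te^{is\lr{k}}s\wt F\,ds .
\end{equation}

\section{Quadratic and cubic term analysis}

\begin{lemma}\label{lemquadratic}
The bound \eqref{goal} holds for $F=Q^2v^2$ and $F=Qv^3$.
\end{lemma}

\begin{proof}
Let $w=\lr{x}^{-1}v$. By Proposition \ref{propphys}, $\n{w(s)}_\infty\lesssim\lr{s}^{-1}$ and $\n{w(s)}_{H^2}\lesssim1$. Since $F$ is a Schwartz function times $w^2$ or $w^3$, these bounds and \eqref{product} give
\[
\n{\lr{x}F(s)}_2\lesssim\lr{s}^{-2},\qquad \n{\lr{x}\cL F(s)}_2\lesssim\lr{s}^{-1}.
\]
The first integral in \eqref{dkg} is bounded in $L^2$, because $\n{\partial_k\wt F}_2\lesssim\n{\lr{x}F}_2$ by \eqref{forward}. The second term is bounded by Lemma \ref{lemsmoothing} with $G=sF$. Finally, $\lr{k}^2\lesssim1+\frac{k}{\lr{k}}\lr{k}^2$ and $\lr{k}^2\wt F=\cF(\cL F)$. The same lemma with $G=\cL F$ thus gives
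\[
\n{\lr{k}^2g_F(t)}_2\lesssim\int_0^t\n{F}_2\,ds+\Big(\int_0^t\n{\lr{x}\cL F}_2^2\,ds\Big)^{1/2}\lesssim1 .\qedhere
\]
\end{proof}

\section{Quartic term analysis}\label{secquartic}

\begin{lemma}\label{lemquartic}
The bound \eqref{goal} holds for $F=v^4$.
\end{lemma}

\begin{proof}
We have $ZF=4v^3Zv$ and $\partial_tF=4v^3\partial_tv$. With \eqref{bracket}, \eqref{product} and Proposition \ref{propphys}, this gives
\begin{equation}\label{chain}
[F]_s\lesssim\n{v(s)}_\infty^3\,[v]_s\lesssim\lr{s}^{-3/2}.
\end{equation}
In particular, $\n{\lr{k}^2g_F(t)}_2\lesssim\int_0^t\n{F}_{H^2}\,ds\lesssim1$.

Integrate by parts in $s$ in the first integral of \eqref{dkg}. The resulting integral combines with the second one to form the operator \eqref{Gamma}:
\[
\partial_kg_F(t)=\frac{e^{is\lr{k}}}{i\lr{k}}\,\partial_k\wt F(s)\bigg|_{s=0}^{s=t}
+i\int_0^t\frac{e^{is\lr{k}}}{\lr{k}}\,(\Gamma\wt F)(s)\,ds .
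\]
The boundary terms are bounded in $L^2$, since $\n{\partial_k\wt F}_2\lesssim\n{\lr{x}F}_2\lesssim\lr{s}[F]_s\lesssim1$. For the integral, apply the left part of \eqref{forward} to $\partial_sF$, and the right part to $sF$:
\[
\Gamma\wt F=\cC(ZF)+O_{L^2}\big(\n{\partial_sF}_2\big)+O_{L^\infty}\big(s\n{\lr{x}^{-1}F}_\infty\big).
\]
As $\lr{k}^{-1}\in L^2\cap L^\infty$, it follows that $\n{\lr{k}^{-1}\Gamma\wt F(s)}_2\lesssim[F]_s$. This is integrable by \eqref{chain}.
\end{proof}

Lemmas \ref{lemquadratic} and \ref{lemquartic} prove Proposition \ref{propmain}, and with it Theorem \ref{main}.

\end{document}
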